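\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\E}{\operatorname*{\mathbb{E}}}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\PoRP}{\mathsf{PoRP}}
\newcommand{\PoRU}{\mathsf{PoRU}}
\newcommand{\cG}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of the Price of Leakage-Robust Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender persuades $n$ receivers by private signals, and each receiver may see $k$ signals meant for others. Haghtalab, Qiao and Yang proved that staying persuasive under such leaks costs a factor of $\Theta(\min\{2^k,n\})$ for supermodular sender utilities and $\Theta(k)$ for submodular or XOS ones. We give a shorter, self-contained proof built on two lemmas.
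\begin{itemize}
\item[-] A single one-parameter scheme gives both $O(2^k)$ and $O(k)$, and one line of calculation shows that it is persuasive.
\item[-] A single inequality about decision trees gives both lower bounds. With $k+1$ queries, one can search $k+1$ unordered receivers or $2^{k+1}-1$ ordered ones.
\end{itemize}
The proof uses no characterization of optimal private schemes, and its hard instances do not depend on $k$. An appendix recovers the known bounds for random leaks and removes a restriction on the schemes from the lower bound for cliques.
\end{abstract}

\section{Introduction}

In Bayesian persuasion \cite{KG11}, a sender who will learn the state of the world commits to a rule for informing receivers about it. A seller, for instance, chooses how often to recommend a bad product, knowing that buyers ignore recommendations that are wrong too often. Private channels \cite{AB19} help the seller, since she can mislead different buyers on different occasions. This advantage is at risk when buyers compare what they were told.

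Haghtalab, Qiao and Yang \cite{HQY} measure the risk by the \emph{Price of Robust Persuasiveness} $\PoRP_k$. It is the factor that the sender loses if every recommendation to adopt must remain convincing after any $k$ other signals are revealed. Their main result determines its worst-case order of growth. The purpose of this paper is to prove that result more simply.

\subsection{Demonstrative Examples}

\paragraph{Unordered buyers.}
Suppose the seller needs just one sale, and each buyer can be sold a bad product with probability at most $1/n$. Without leaks she always makes a sale, by recommending the bad product to one random buyer. With $k$ leaks, any $k+1$ buyers might pool their signals. Such a group behaves like one buyer, and it can be misled with probability only $1/n$ in total. There are about $n/(k+1)$ groups, so the seller loses a factor of about $k+1$.

\paragraph{Ordered buyers.}
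Now suppose each buyer is twice as skeptical and twice as valuable as the previous one, but counts only if all earlier buyers purchase. Within a group, all that matters is where the initial run of recommendations ends. Binary search reaches at least that far after reading only logarithmically many signals. Thus groups of size about $2^{k+1}$ behave like one buyer, and the loss is exponential in $k$.

\subsection{Our Results}

We prove the theorem of \cite{HQY} in the following form. Sender utilities are monotone throughout.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1\le k\le n-1$.
\begin{enumerate}
\item[(a)] Every instance has $\PoRP_k\le 1+\min\{2^{k+1},n\}$. Some instance with a supermodular utility has $\PoRP_k\ge\frac16\min\{2^{k+1}-1,n\}$.
\item[(b)] Every instance with a subadditive utility, and in particular a submodular or XOS one, has $\PoRP_k\le 1+e(k+1)$. Some instance with an anonymous utility that is both submodular and XOS has $\PoRP_k\ge\frac16(k+1)$.
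\end{enumerate}
The two hard instances depend only on $n$.
\end{theorem}

The whole proof is in Sections~\ref{sec:model}--\ref{sec:lower}. Appendix~\ref{app:downstream} is not needed for it. There we treat the second measure of \cite{HQY}, the Price of Robust Downstream Utility ($\PoRU$), and so obtain every bound in Table~\ref{tab:results}.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Measure & Supermodular & XOS & Theorems\\
\hline
$\PoRP_k$ & $\Theta(\min\{2^k,n\})$ & $\Theta(k)$ & \ref{thm:subsample}, \ref{thm:public}, \ref{thm:lower}\\
\hline
$\PoRU$, $k$-star & $\Theta(1)$ & $\Theta(1)$ & \ref{thm:xos}, \ref{thm:masking}\\
$\PoRU$, $k$-clique & $O(k)$, $\Omega(k/\log k)$ & $\Theta(1)$ if $k\le n-\Omega(n)$ & \ref{thm:xos}--\ref{thm:clique}\\
$\PoRU$, $k$-broadcast & $O(k)$, $\Omega(k/\log k)$, $\Omega(k)^\dagger$ & $O(k)$ & \ref{thm:subsample}, \ref{thm:masking}--\ref{thm:broadcast}\\
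$\PoRU$, $k$-Erd\H{o}s--R\'enyi & $O(\min\{2^k,n\})$ & $O(k)$ & \ref{thm:subsample}, \ref{thm:public}\\
\hline
\end{tabular}
\caption{The bound marked $\dagger$ concerns prefix-based schemes. In \cite{HQY}, both the clique and the broadcast lower bounds carry this restriction. The two $\Omega(k/\log k)$ bounds here hold for all schemes.}
\label{tab:results}
\end{table}

\paragraph{What is simpler in the upper bounds.}
The original proof builds and verifies two subsampling schemes \cite[Lemmas~3.2 and~3.4]{HQY}. The second uses the same rate in both states. At rate one it never recommends adoption in the bad state, so it cannot replace the first. We instead make the \emph{odds} of a recommendation in the good state equal to the sampling \emph{rate} in the bad state. One scheme then covers both cases. We also derive the $O(n)$ bound from monotonicity alone, in place of the structure theorem for supermodular utilities in \cite{AB19}.

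\paragraph{What is simpler in the lower bounds.}
The original proof has two separate arguments. The supermodular one treats $n=2^k$ by a subcube partition, and then handles $n>2^k$ and $n<2^k$ by padding with dummy receivers \cite[Theorem~4.3]{HQY}. The submodular one designs a new utility for each $k$ by averaging over random $k$-sets. It estimates the private optimum using a second structure theorem of \cite{AB19}, and then reduces to public persuasion \cite[Theorem~D.6]{HQY}. We replace both by one argument: cut the receivers into blocks and search each block. The padding, the averaged utility and the reduction all disappear.

\subsection{Related Works}

\paragraph{Leakage-robust persuasion.}
The closest work is \cite{HQY}, which contains the only earlier proof known to us. We take several ideas from it: subsampling, the comparison with full revelation, the public scheme that uses one prefix, and Example~\ref{ex:super}. Its analysis of that example already uses binary search and sums the persuasiveness constraints over a partition, and Lemma~\ref{lem:search} abstracts this step. Our contribution is the common scheme for the upper bounds and the common block argument for the lower bounds.

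\paragraph{Private and public persuasion.}
The model without leaks is due to Arieli and Babichenko \cite{AB19}, as is the optimality of random prefixes for supermodular utilities. Dughmi and Xu \cite[Example~6.1]{DX17} separate private from public persuasion by a factor of $\Omega(n)$, using a sender who needs only one adopter. Example~\ref{ex:sub} is that instance in the form of \cite[Example~D.3]{HQY}, rescaled. We show that it is already hard for every $k$.

\paragraph{Sampling set functions.}
The coloring argument in Theorem~\ref{thm:subsample} is a standard fact about subadditive functions; see Feige \cite{Fei09}. All the facts we use are proved below.

\section{Model and preliminaries}\label{sec:model}

\subsection{Basics of Private Persuasion}

The state is $\omega_1$ with probability $\lambda\in(0,1)$, and $\omega_0$ otherwise. The receivers are $N=[n]=\{1,\dots,n\}$, and $[0]=\emptyset$. A \emph{scheme} is a pair $(\mu_0,\mu_1)$ of distributions on subsets of $N$. In state $\omega_b$ the sender draws $S\sim\mu_b$. Members of $S$ get a positive signal, which recommends adoption, and the others get a negative one.

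Receivers have \emph{persuasion levels} $1\ge\theta_1\ge\dots\ge\theta_n\ge0$. If receiver $i$ knows only that $S$ lies in a family $C$, she is willing to adopt exactly when
\begin{equation}\label{eq:adopt}
\mu_0(C)\le\theta_i\,\mu_1(C).
\end{equation}
This is Bayes' rule for a receiver who tolerates a posterior probability of at most $p_i$ on $\omega_0$, where $\theta_i=\frac{\lambda}{1-\lambda}\cdot\frac{p_i}{1-p_i}$.

The sender's utility $V$ is a monotone function of the set of adopters, with $V(\emptyset)=0<V(N)$. It is \emph{supermodular} if always $V(S)+V(T)\le V(S\cup T)+V(S\cap T)$, and \emph{submodular} if the reverse inequality always holds. It is \emph{XOS} if it is a maximum of additive functions, and \emph{anonymous} if it depends only on $|S|$. Submodular and XOS utilities are \emph{subadditive}: $V(S\cup T)\le V(S)+V(T)$ for disjoint $S,T$.

\subsection{Leakage-Robustness}

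A receiver with a positive signal and at most $k$ leaks learns that $S$ lies in a family
\[
C=\{S\subseteq N: S\cap T=A\},\qquad\text{where } i\in A\subseteq T\text{ and }|T|\le k+1.
\]
We call such a family a \emph{$k$-view of $i$}. It never contains $\emptyset$.

\begin{definition}[\cite{HQY}]
A scheme is \emph{$k$-worst-case persuasive} if \eqref{eq:adopt} holds for every receiver $i$ and every $k$-view $C$ of $i$.
\end{definition}

The definition in \cite{HQY} also asks that a negative signal, seen alone, be worth following. This is automatic, because \eqref{eq:adopt} with $T=\{i\}$ gives $\mu_0(i\notin S)\ge1-\theta_i\mu_1(i\in S)\ge\theta_i\mu_1(i\notin S)$.

Let $\OPT_k$ be the maximum of $\lambda\E_{\mu_1}V+(1-\lambda)\E_{\mu_0}V$ over $k$-worst-case persuasive schemes. Private persuasion is the case $k=0$, and public persuasion is the case $k=n-1$. The price is $\PoRP_k=\OPT_0/\OPT_k$.

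Let $W_k$ be the maximum of $\E_{\mu_0}V$ over the same schemes. Full revelation, which sends $N$ in $\omega_1$ and $\emptyset$ in $\omega_0$, is one of them. Hence
\begin{equation}\label{eq:split}
\max\{\lambda V(N),\,(1-\lambda)W_k\}\le\OPT_k\le\lambda V(N)+(1-\lambda)W_k,
\end{equation}
and therefore
\begin{equation}\label{eq:reduce}
W_0\le\rho W_k\quad\Longrightarrow\quad\PoRP_k\le1+\rho.
\end{equation}

Call a random set $X$ \emph{feasible} if $\Pr[i\in X]\le\theta_i$ for all $i$. By \eqref{eq:adopt}, any privately persuasive scheme sends a feasible set in $\omega_0$. Conversely, sending a feasible $X$ in $\omega_0$ and $N$ in $\omega_1$ is privately persuasive. So $W_0$ is the maximum of $\E V(X)$ over feasible $X$, and $\OPT_0\ge W_0$.

\section{Leakage-Robust Schemes via Matched Odds}\label{sec:upper}

Fix a feasible $X$ with $\E V(X)=W_0$. For a set $S$, let $S_q$ keep each element of $S$ independently with probability $q$.

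\begin{lemma}[Matched odds]\label{lem:odds}
For every $q\in(0,1]$, the following scheme is $k$-worst-case persuasive.
\begin{itemize}
\item In state $\omega_1$, make each signal positive independently with probability $q/(1+q)$.
\item In state $\omega_0$, send $X_q$ with probability $(1+q)^{-(k+1)}$, and send $\emptyset$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C=\{S:S\cap T=A\}$ be a $k$-view of $i$. In state $\omega_0$, it occurs only if $X_q$ is sent, $i\in X$, and all of $A$ survives the sampling. Thus
\[
\mu_0(C)\le\frac{\theta_i\,q^{|A|}}{(1+q)^{k+1}}\le\frac{\theta_i\,q^{|A|}}{(1+q)^{|T|}}=\theta_i\,\mu_1(C).\qedhere
\]
\end{proof}

The choices $q=1$ and $q=1/k$ give the two bounds that depend on $k$.

\begin{theorem}\label{thm:subsample}
Every instance has $\PoRP_k\le1+2^{k+1}$. If $\E V(S_{1/k})\ge V(S)/k$ for all $S$, then $\PoRP_k\le1+e(k+1)$. This hypothesis holds for all subadditive $V$.
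\end{theorem}

\begin{proof}
Lemma~\ref{lem:odds} gives $\E V(X_q)\le(1+q)^{k+1}W_k$. At $q=1$ this reads $W_0\le2^{k+1}W_k$. At $q=1/k$ the hypothesis gives $W_0\le k(1+1/k)^{k+1}W_k\le e(k+1)W_k$. Now apply \eqref{eq:reduce}.

For the last claim, color the elements of $S$ independently and uniformly with $k$ colors. Each color class is distributed as $S_{1/k}$, so subadditivity gives $V(S)\le k\E V(S_{1/k})$.
\end{proof}

When $k$ is large, a single prefix does better for general utilities.

\begin{theorem}\label{thm:public}
Every instance has $\PoRP_k\le1+n$.
\end{theorem}

\begin{proof}
Fix $j\in N$. Send $[j]$ always in $\omega_1$. In $\omega_0$, send $[j]$ with probability $\theta_j$ and $\emptyset$ otherwise. A $k$-view of $i$ has probability zero in both states unless it contains $[j]$. In that case $i\le j$, and \eqref{eq:adopt} reads $\theta_j\le\theta_i$. Hence $W_k\ge\theta_jV([j])$.

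A nonempty $X$ is contained in $[\max X]$, so $V(X)\le\sum_{j\in X}V([j])$. Taking expectations gives $W_0\le\sum_j\theta_jV([j])\le nW_k$, and \eqref{eq:reduce} applies.
\end{proof}

\section{Lower Bounds on the Price of Robustness}\label{sec:lower}

We use two instances, both with $\lambda=2^{-n}$. In each of them,
\begin{equation}\label{eq:instances}
\lambda V(N)\le2\qquad\text{and}\qquad\OPT_0\ge W_0\ge n.
\end{equation}

\begin{example}[Unordered receivers]\label{ex:sub}
Let $\theta_i=1/n$ and $V(S)=n\cdot\ind{S\ne\emptyset}=\max_i n\cdot\ind{i\in S}$. This utility is anonymous, submodular and XOS. A uniformly random singleton is feasible and has value $n$.
\end{example}

\begin{example}[Ordered receivers]\label{ex:super}
Let $\theta_i=2^{-i}$ and $V(S)=\sum_{i\in N}2^i\cdot\ind{[i]\subseteq S}$. Each term is supermodular, so $V$ is too. For $U$ uniform on $[0,1]$, the set $\{i:U\le\theta_i\}$ is feasible and has expected value $\sum_i2^i\theta_i=n$.
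\end{example}

A \emph{search} is a deterministic procedure that adaptively reads at most $k+1$ signals of $S$. Its \emph{score} $g(S)$ is the largest value of $1/\theta_i$ among the receivers $i$ whose signals it read and found positive. If it finds none, the score is $0$.

\begin{lemma}[Search]\label{lem:search}
Under a $k$-worst-case persuasive scheme, every search has $\E_{\mu_0}g\le1$.
\end{lemma}

\begin{proof}
Partition the sets $S$ according to what the search reads and finds. Each class $C$ has the form $\{S:S\cap T=A\}$ with $|T|\le k+1$, and $g$ is constant on it. If this constant is nonzero, it is $1/\theta_i$ for some $i\in A$, and $C$ is a $k$-view of $i$. So \eqref{eq:adopt} gives $g(C)\,\mu_0(C)\le\mu_1(C)$ for every class. Sum over the classes.
\end{proof}

\begin{theorem}\label{thm:lower}
We have $\PoRP_k\ge\frac16\min\{m,n\}$, where $m=k+1$ in Example~\ref{ex:sub} and $m=2^{k+1}-1$ in Example~\ref{ex:super}.
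\end{theorem}

\begin{proof}
Cut $N$ into $\lceil n/m\rceil$ blocks of at most $m$ consecutive receivers. We give each block $B$ a search, with score $g_B$, so that
\begin{equation}\label{eq:cover}
V(S)\le2\sum_Bg_B(S)\qquad\text{for all }S.
\end{equation}

In Example~\ref{ex:sub}, read all of $B$. Then $g_B(S)=n$ whenever $S$ meets $B$, which gives \eqref{eq:cover}.

In Example~\ref{ex:super}, run binary search on $B$. That is, read a middle signal of the current interval, keep the part strictly to its right if it is positive, and keep the part strictly to its left otherwise. Each read at least halves the interval, which is therefore empty after at most $k+1$ reads. The terms of $V(S)$ indexed by $B$ vanish unless $[i]\subseteq S$ for some $i\in B$. For the largest such $i$, they sum to less than $2^{i+1}$. All negative signals lie to the right of $i$, so the search can discard $i$ only by reading a positive signal at some $j\ge i$. Hence $g_B(S)\ge2^i$, which gives \eqref{eq:cover}.

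Lemma~\ref{lem:search} and \eqref{eq:cover} yield $W_k\le2\lceil n/m\rceil$. By \eqref{eq:split} and \eqref{eq:instances},
\[
\OPT_k\le2+2\lceil n/m\rceil\le\frac{6n}{\min\{m,n\}}\le\frac{6\,\OPT_0}{\min\{m,n\}}.\qedhere
\]
\end{proof}

Theorems~\ref{thm:subsample}, \ref{thm:public} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\section{Discussion and Open Problems}

\paragraph{Collapse to public persuasion.}
Once $2^{k+1}>n$, Example~\ref{ex:super} has a single block, so $\OPT_k\le4$. Full revelation is public and earns $\lambda V(N)\ge1$. This recovers the conclusion of \cite{HQY} that logarithmically many leaks can reduce private persuasion to public persuasion, up to a constant factor.

\paragraph{Random leaks.}
For unrestricted direct schemes, Table~\ref{tab:results} leaves a factor of $\log k$ open in the clique and broadcast models. Our lower bound uses only the fact that the leaking receivers share a posterior. We do not know whether binary signals force a larger loss, and we prove no nontrivial lower bound for the Erd\H{o}s--R\'enyi model.

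\appendix

\section{Expected Downstream Utility}\label{app:downstream}

In the second model of \cite{HQY}, the leaks are drawn from a distribution $\cG$, independently of the state and the signals. There are four choices of $\cG$.
\begin{itemize}
\item \textbf{$k$-Star:} a uniformly random \emph{center} sees the signals of $k$ random other receivers.
\item \textbf{$k$-Clique:} the members of a uniformly random $k$-set $K$ see one another's signals.
\item \textbf{$k$-Broadcast:} everyone sees the signals of a uniformly random $k$-set $K$.
\item \textbf{$k$-Erd\H{o}s--R\'enyi:} each receiver independently sees the signals of $k$ random others.
\end{itemize}
The scheme need not be persuasive. Receiver $i$ adopts exactly when \eqref{eq:adopt} holds for the family $C$ of signal profiles consistent with what she sees. The price $\PoRU(\cG)$ is $\OPT_0$ divided by the supremum, over schemes, of the expected utility of the adopters.

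Under a $k$-worst-case persuasive scheme everyone with a positive signal adopts, so $\PoRU(\cG)\le\PoRP_k$. This gives the Erd\H{o}s--R\'enyi bounds and the XOS broadcast bound in Table~\ref{tab:results}. Summing \eqref{eq:adopt} shows that, for any scheme and any fixed pattern of leaks, receiver $i$ adopts in state $\omega_0$ with probability at most $\theta_i$. Hence $\PoRU(\cG)\ge1$. Finally, as in \eqref{eq:reduce}, a scheme that earns $W_0/\rho$ conditional on $\omega_0$ certifies $\PoRU(\cG)\le1+\rho$.

\subsection{Upper Bounds}

These proofs streamline those of \cite{HQY}. In particular, the schemes in Theorem~\ref{thm:masking} are versions of their masking constructions.

\begin{theorem}\label{thm:xos}
For XOS utilities, $\PoRU\le n/(n-1)$ for the $k$-star, and $\PoRU\le n/(n-k)$ for the $k$-clique.
\end{theorem}

\begin{proof}
Use an optimal private scheme. Let $L$ be the center alone, or the clique. When $S$ is sent, everyone in $S\setminus L$ adopts. Choose an additive $a\le V$ with $a(S)=V(S)$. Then $\E_LV(S\setminus L)\ge\E_La(S\setminus L)=(1-|L|/n)V(S)$.
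\end{proof}

\begin{theorem}\label{thm:masking}
For supermodular utilities, $\PoRU\le1+4k$ for the $k$-clique and the $k$-broadcast, and $\PoRU\le7$ for the $k$-star.
\end{theorem}

\begin{proof}
Let $J\in\{0,\dots,n\}$ be random with $\Pr[J\ge i]=\theta_i$, and put $d_i=V([i])-V([i-1])\ge0$. Adding the elements of $S$ in increasing order, supermodularity gives $V(S)\le\sum_{i\in S}d_i$, with equality for prefixes. So $W_0=\sum_i\theta_id_i=\E V([J])$, as in \cite{AB19}. For an interval $I\subseteq N$, let $Y_I$ be $[J]$ if $J\in I$, and $\emptyset$ otherwise. This set is feasible. The values $w(I)=\E V(Y_I)$ sum to $W_0$ over any partition of $N$ into intervals.

\emph{Clique and broadcast.} Cut $N$ into at most $2k$ intervals of size at most $\lceil n/(2k)\rceil$. One of them, say $I=\{a,\dots,b\}$, has $w(I)\ge W_0/(2k)$. Send $Y_I$ in $\omega_0$ and $[b]$ in $\omega_1$. Since $b-a<n/(2k)$, a union bound shows that $K$ misses $\{a+1,\dots,b\}$ with probability at least $1/2$. In that case all nonempty sets sent agree on $K$. A receiver $i$ with a positive signal then has $\mu_1(C)=1$ and $\mu_0(C)\le\theta_i$, so she adopts. The scheme earns at least $W_0/(4k)$ in $\omega_0$.

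\emph{Star.} Put $h=\lceil n/2\rceil$, $I=[h-1]$ and $I'=N\setminus I$. First send $Y_I$ in $\omega_0$ and $N$ in $\omega_1$. With probability at least $1/2$ the center lies outside $I$, and then all of $Y_I$ adopts. This earns at least $w(I)/2$ in $\omega_0$.

If $w(I')>0$, then $\theta_h>0$ and we consider a second scheme. In $\omega_0$, send $Y_{I'}$ or $\emptyset$ with equal probability. In $\omega_1$, send $N$ with probability $1/2$, and otherwise send $[J]$ conditioned on $J\ge h$. Since $\mu_0(i\in S)\le\theta_i/2\le\theta_i\mu_1(i\in S)$, receivers other than the center follow positive signals. Also $\mu_0(S)\le\theta_h\mu_1(S)$ for every nonempty $S$, so a center in $[h]$ follows a positive signal whatever she sees. The center lies in $[h]$ with probability at least $1/2$, so this scheme earns at least $w(I')/4$ in $\omega_0$. As $w(I)+w(I')=W_0$, one of the two schemes earns at least $W_0/6$.
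\end{proof}

\subsection{Lower Bounds}

A uniformly random $k$-set misses $d$ given receivers with probability at most $(1-k/n)^d$. The first proof below uses a block instance modeled on \cite[Example~4.5]{HQY}, but needs no estimate of the longest gap in $K$.

\begin{theorem}\label{thm:clique}
Let $k\ge2$ and $m=\lfloor k/(2\ln k)\rfloor$. Some supermodular instance has $\PoRU\ge m/5$ for both the $k$-clique and the $k$-broadcast. This holds even for schemes with arbitrary finite signal alphabets.
\end{theorem}

\begin{proof}
Note that $1\le m\le k$. Cut $N$ into consecutive blocks $B_1,\dots,B_m$, each of size at least $n/(2m)$. Give the members of $B_b$ the level $2^{-b}$. Put $V(S)=\sum_b2^b\cdot\ind{B_b\subseteq S}$ and $\lambda=2^{-m}$. As in Example~\ref{ex:super}, $\lambda V(N)\le2$ and $\OPT_0\ge m$.

Fix a scheme and the set $K$. Let $g$ be the largest $1/\theta_i$ among adopters $i\in K$, or $0$ if there are none. In both models, every member of $K$ sees exactly the signals of $K$. Partitioning by these signals and summing \eqref{eq:adopt}, as in Lemma~\ref{lem:search}, gives $\E_{\mu_0}g\le1$. The blocks that meet $K$ contribute distinct powers of two, each at most $g$, and so at most $2g$ in total.

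Any other block $B_b$ contributes at most $2^b\cdot2^{-b}=1$ in expectation in state $\omega_0$. Each block misses $K$ with probability at most $e^{-k/(2m)}\le1/k$, so the expected number of such blocks is at most $1$. The sender's expected utility is therefore at most $\lambda V(N)+2+1\le5$.
\end{proof}

A scheme is \emph{prefix-based} if it sends only the sets $[0],[1],\dots,[n]$. The last proof follows \cite[Theorem~4.4]{HQY} and is included for completeness.

\begin{theorem}\label{thm:broadcast}
In Example~\ref{ex:super} with $k$-broadcast leaks, every prefix-based scheme earns at most $6\,\OPT_0/k$.
\end{theorem}

\begin{proof}
Fix $K$, and write $j\sim j'$ if $[j]\cap K=[j']\cap K$. Suppose that $[j]$ is sent and that $i$ is the last adopter. The utility is then at most $2/\theta_i$, and \eqref{eq:adopt} implies $\mu_0([j])\le\theta_i\sum_{j'\sim j}\mu_1([j'])$. So the utility in $\omega_0$ is at most $2\sum_{j'}\mu_1([j'])\cdot|\{j:j\sim j'\}|$. Over the choice of $K$, we have $\Pr[j\sim j']\le(1-k/n)^{|j-j'|}$, and these bounds sum over $j$ to at most $2n/k$. By \eqref{eq:instances}, the expected utility is at most $2+4n/k\le6\,\OPT_0/k$.
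\end{proof}

\end{document}
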